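# Exact Threshold Exponents in Chiral Quantum Hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phonons moving in one direction through a one dimensional quantum fluid are governed by a Hamiltonian with a curved dispersion and a cubic interaction of strength $g$. Its dynamical structure factor is confined between two thresholds. Apart from one solvable case, the threshold singularities have been found either semiclassically or by postulating a mobile impurity model.

We derive the exponents from the phonon Hamiltonian at every coupling, without using integrability. At every momentum $q$ where a threshold $E(q)$ is differentiable, the spectral weight within $\delta$ of it is $\delta^{\mu+o(1)}$, with $\mu=g^2q^2/[2\pi E'(q)^2]$. The result covers both the phonon and soliton thresholds, for Benjamin–Ono dispersion, Korteweg–de Vries dispersion, and any sum of the two with like signs.

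The proof uses the positivity of all imaginary time Feynman graphs. It compares the full sums of graphs with and without soft phonons.

## I. Introduction

### A. The chiral Hamiltonian

A Luttinger liquid consists of free phonons with linear dispersion, so its dynamical structure factor (DSF) is a delta function. The line acquires a shape once dispersion and interaction are restored. For right movers, in the frame travelling at the speed of sound, the Hamiltonian is

$$
H_\chi=\int_0^\infty\! dk\,\epsilon(k)a_k^\dagger a_k+\frac{g}{2\sqrt{2\pi}}\int_0^\infty\!\!\int_0^\infty\! dk\,dk'\sqrt{kk'(k+k')}\,\big(a^\dagger_{k+k'}a_ka_{k'}+\text{h.c.}\big),\tag{1}
$$

with $[a_k,a^\dagger_{k'}]=\delta(k-k')$ and

$$
\epsilon(k)=-\alpha k^2-\beta k^3 .\tag{2}
$$

The interaction is $\frac g6\int:(\partial\phi)^3:dx$ in terms of the chiral boson $\phi$. Classically, $\beta=0$ gives the Benjamin–Ono (BO) equation and $\alpha=0$ the Korteweg–de Vries (KdV) equation. The mixed case is not integrable [1].

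The zero temperature DSF $S(q,\omega)\,d\omega$ is the spectral measure of the one-phonon state, which we normalize to unit weight. At fixed total momentum the spectrum is bounded on both sides. If $\alpha\beta\ge0$, we call the edge on the same side as $\epsilon(q)$ the phonon threshold, and the other edge the soliton threshold.

### B. Limits of the semiclassical theory

Price and Lamacraft [1,2] found $S\propto|\omega-E(q)|^{\mu-1}$ near each threshold $E(q)$, with

$$
\mu^{\rm sc}_{\rm ph}=\frac1{2\pi}\left(\frac{gq}{\epsilon'(q)}\right)^2,\qquad \mu^{\rm sc}_{\rm sol}=\frac{\Delta^2}{2\pi}.\tag{3}
$$

Here $\Delta=\int\partial\phi\,dx$ is the weight of the classical soliton. The first exponent comes from a summation of leading logarithms, and the second from a saddle point. Both calculations require $|gq/\epsilon'(q)|\ll1$. For KdV dispersion this condition always fails at low momentum.

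### C. Earlier work

Without dispersion, Eq. (1) describes free fermions [3]. For $\beta=0$ it is the bosonized Calogero–Sutherland model, whose DSF is known exactly [4].

Elsewhere the standard tool is the mobile impurity model [5,6]. Within that model, symmetry relates the exponents to the threshold dispersion [7,8], and our formula is the chiral counterpart of those relations. Pustilnik and Matveev [9] obtained the quantum KdV dispersions from limits of Bethe ansatz solutions and discussed the consequences for the DSF. Nardin and Carusotto [10] compared impurity model exponents with numerical results for the KdV Hamiltonian of a quantum Hall edge.

Derivations that dispense with the impurity model have used the form factors of integrable systems [11,12]. Markhof, Pletyukhov and Meden [13] have stressed that the phenomenology remains to be established for generic systems. We know of no derivation of the exponents of Eq. (1), valid at all couplings, when $\beta\ne0$.

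Several of our tools are borrowed. The interaction is closely related to the split–merge chain, whose Poisson–Dirichlet equilibria [14] supply our trial states. The pull-through formula, a boson mass, and convexity of the mass shell are standard in the infrared problem of the Nelson model [15,16]. So is the comparison of propagators at times $t$ and $2t$ [17]. Deducing localization from a strict binding inequality is the idea behind concentration compactness [18].

### D. Scope of this paper

Let $\mathcal N(\delta)$ be the weight of the DSF within a distance $\delta$ of a threshold.

**Theorem 1.** *Let $g\neq0$ and $\alpha\beta\ge0$, and let $E$ be either threshold. Then $E$ is differentiable at all but countably many $q>0$. Wherever it is differentiable, $E'(q)\ne0$ and*

$$
\lim_{\delta\to0}\frac{\log\mathcal N(\delta)}{\log\delta}=\mu(q)=\frac1{2\pi}\left(\frac{gq}{E'(q)}\right)^2 .\tag{4}
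$$

*For almost every $q$,*

$$
\log\mathcal N(\delta)=\mu(q)\log\delta+O\big((\log\log\delta^{-1})^2\big).\tag{5}
$$

This follows from a statement about general dispersions. Its hypothesis says that the threshold excitation is stable against breaking in two.

**Theorem 2.** *Let $g\ne0$ and $\epsilon\in C^2[0,\infty)$, with $\epsilon(0)=\epsilon'(0)=0$. Let $E$ be the upper threshold, with $E(0)=0$. Suppose that for some $c>0$*

$$
E(m)+E(m')\le E(q)-c\,[\,q-\max(m,m')\,]\quad\text{whenever }m,m'\ge0,\ m+m'\le q.\tag{6}
$$

*Then the left and right derivatives of $E$ at $q$ satisfy $0<v_-\le v_+$, and*

$$
\frac{g^2q^2}{2\pi v_+^2}\le\liminf_{\delta\to0}\frac{\log\mathcal N(\delta)}{\log\delta}\le\limsup_{\delta\to0}\frac{\log\mathcal N(\delta)}{\log\delta}\le\frac{g^2q^2}{2\pi v_-^2}.\tag{7}
$$

*If also $E(q+y)=E(q)+vy+O(y^2)$, then Eq. (5) holds.*

The mechanism is the following. A soft phonon of momentum $y$ couples to the total momentum of the other phonons, however that momentum is shared among them. While it exists, the others carry $q-y$, which costs an energy $yE'(q)$. Its occupation is therefore $\mu\,dy/y$. The proof turns this picture into two-sided bounds.

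Equation (4) connects the known cases.

1. For the Calogero–Sutherland model with unit mass, $g^2=2\pi\lambda$ and the thresholds are $q^2/2$ and $-\lambda q^2/2$. We recover the exact exponents $\lambda$ and $1/\lambda$ [4].
2. At the phonon threshold, the Appendix gives an error bound for Eq. (3) that holds at every coupling:
$$
\big|\mu_{\rm ph}^{-1/2}-(\mu^{\rm sc}_{\rm ph})^{-1/2}\big|\le1 .\tag{8}
$$
3. Integrating the classical travelling wave equation over space gives $E'\Delta=gq$. Inserting the classical soliton dispersion in Eq. (4) therefore reproduces $\mu^{\rm sc}_{\rm sol}$.

We also find $\mu_{\rm ph}<1<\mu_{\rm sol}$ unless $\alpha=\beta=0$. Compared with free fermions, the weight is always enhanced at the phonon threshold and suppressed at the soliton threshold.

### E. Outline

Section II writes the propagator as a sum of positive terms. Section III finds how these terms change when soft phonons are added or removed. Section IV proves Theorem 2. The Appendix verifies Eq. (6) for the dispersion (2), which completes the proof of Theorem 1.

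## II. Mapping to a positive problem

### A. Wavefunctions

Let $N$ be the phonon number. Conjugation by $(-1)^N$ reverses the sign of $g$, so the lower threshold problem for $\epsilon$ is the upper threshold problem for $-\epsilon$. We therefore treat only upper thresholds. We choose units with $q=1$ and $g=\sqrt{2\pi}$, and assume Eq. (6). The positive constants $C,c$ may depend on $\epsilon$ and may change from line to line.

A configuration of momentum $m$ is a finite multiset $x=\{x_1,\dots,x_N\}$ of positive numbers with sum $m$. Write the Fock wavefunction as $f(x)/\sqrt{N!\,x_1\cdots x_N}$. The Hilbert space becomes $L^2(\nu_m)$, where $d\nu_m=dx_1\cdots dx_{N-1}/(N!\,x_1\cdots x_N)$ in the $N$-phonon sector. The Hamiltonian is $H_m=\sum_i\epsilon(x_i)+W$, with

$$
(Wf)(x)=\sum_{i<j}x_ix_jf(x^{ij})+\frac12\sum_ix_i\int_0^{x_i}du\,f(x^{i,u}).\tag{9}
$$

In $x^{ij}$ the phonons $i$ and $j$ have merged. In $x^{i,u}$ phonon $i$ has split into $u$ and $x_i-u$. On a ring the integrals become Riemann sums. The moments of the finite size DSF therefore converge to those of the DSF defined here, and so the measures converge weakly.

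Put $H=H_1$ and $E=E(1)$. Let $o$ denote the configuration $\{1\}$, and also its indicator function, which is a unit vector. We shall estimate

$$
G(t)=\langle o,e^{t(H-E)}o\rangle=\int e^{-t\delta}\,d\mathcal N(\delta).\tag{10}
$$

Two operators lower the total momentum by $y$:

$$
(b_yf)(x)=f(x\cup\{y\}),\qquad (A_yf)(x)=\sum_ix_if(x+ye_i).\tag{11}
$$

Here $x+ye_i$ means that $y$ is added to $x_i$. The mean number of phonons in $dy$ is $\|b_yf\|^2dy/y$, so $\int_0^m\|b_yf\|^2dy\le m\|f\|^2$.

The measure $x_i\,d\nu$ is translation invariant in $x_i$. The Cauchy–Schwarz inequality thus gives, for any $F$,

$$
\int d\nu_{m-y}\Big|\sum_ix_iF(x+ye_i,i)\Big|^2\le(m-y)\int d\nu_m\sum_{x_i>y}x_i|F(x,i)|^2 .\tag{12}
$$

In particular $\|A_y\|\le m$. By the same argument, the operator $(U_yf)(x)=\sum_{x_i\ge\xi}f(x+ye_i)$ has norm at most $C/\xi$, for $y>-\xi$ and total momenta near 1.

The interaction satisfies

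$$
\langle f',Wf\rangle=\frac12\int_0^mdy\,\big[\langle b_yf',A_yf\rangle+\langle A_yf',b_yf\rangle\big].\tag{13}
$$

Let $W^{<\xi}$ retain only the vertices that involve a momentum below $\xi$. At $m=1$, Eq. (13) gives

$$
\|W\|\le1,\qquad\|W^{<\xi}\|\le2\sqrt\xi .\tag{14}
$$

The diagonal term of $H_m$ is also bounded, since $|\epsilon(k)|\le Ck^2$.

### B. Histories

We will need the regulated Hamiltonian $H_m^\sigma=H_m-\sigma N$, with $\sigma\ge0$, and its upper edge $E^\sigma(m)$. Put $E^\sigma=E^\sigma(1)$.

The convergent Dyson series expresses $(e^{\tau H^\sigma}f)(x)$ as a sum over *histories*. A history is a graph of phonon lines that starts from $x$ at time 0, with splits and mergers at times in $(0,\tau)$. We order the two products of each split. The weight of a history is $f$ at its final configuration, multiplied by

$$
2^{-\#\text{splits}}\prod_{\text{lines }e}e^{\tau_e[\epsilon(k_e)-\sigma]}\prod_{e\text{ ending at a vertex}}k_e ,\tag{15}
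$$

where $k_e$ and $\tau_e$ are the momentum and duration of line $e$. The vertex times and splitting momenta $u$ are integrated with Lebesgue measure.

Two facts will be used throughout. First, Eq. (15) is positive. Second, we can *send momentum $y$ along a path* in the graph, by adding $y$ to lines traversed forward in time and subtracting it from lines traversed backward. This respects momentum conservation at the interior vertices of the path. If the path is specified without reference to the momenta, the operation is a translation of the variables $u$, so it is injective and has unit Jacobian.

### C. The threshold dispersion

Rescaling all momenta by $m$ gives

$$
E^\sigma(m)=\sup_f\Big\langle m^2W+\sum_i\epsilon(mx_i)-\sigma N\Big\rangle_f ,\tag{16}
$$

where $f$ runs over unit vectors of $L^2(\nu_1)$ with bounded phonon number. Hence $E^\sigma(m)\uparrow E(m)$ as $\sigma\to0$.

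Each expectation in Eq. (16) has a uniformly bounded second derivative in $m$ on bounded intervals. On such an interval $E^\sigma(m)+Cm^2$ is convex, with $C$ independent of $\sigma$. It follows that $E$ has one-sided derivatives $v_-\le v_+$, is differentiable outside a countable set, and has a second order Taylor expansion almost everywhere. Setting $m'=0$ in Eq. (6) gives $v_->0$.

For $y\le y_*$, convexity bounds $[E^\sigma-E^\sigma(1-y)]/y$ below by its value at $y_*$, less $Cy_*$. Choosing first $y_*$ and then $\sigma$ small, we obtain

$$
E^\sigma-E^\sigma(1-y)-\epsilon(y)\ge\tfrac12v_-y\qquad(0<y\le y_*).\tag{17}
$$

## III. The cost of a soft phonon

### A. The excitation stays together

For small $\eta$ put

$$
\zeta=\eta^8,\qquad\ell=\eta^{-10}.\tag{18}
$$

A line is *heavy* if its momentum is at least $4\zeta$, and *light* otherwise. A *window* is the part of a history in a time interval of length $\ell$. We call a window *regular* if it has at most $3\ell$ vertices, and its heavy lines have a connected component that carries momentum at least $1-\eta$ at every time in the window. This is its *main component*.

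**Lemma 1.** *For small $\eta$, the irregular histories contribute to $e^{\ell(H-E)}$ an operator of norm at most $\exp(-\eta^{-5})$.*

*Proof.* Let $\xi=4\zeta$, and call a vertex light if it touches a light line. Giving each vertex an extra factor $e$ replaces $H$ by $H+(e-1)W$. By Eq. (14) and Markov's inequality, histories with more than $3\ell$ vertices contribute at most $e^{-\ell}$. In the same way, those with more than $5\sqrt\xi\,\ell$ light vertices contribute at most $e^{-\sqrt\xi\ell}=\exp(-2\eta^{-6})$.

Consider any other irregular history. The momentum of a union of heavy components changes only at light vertices, and by at most $2\xi$ each time. Its total change is at most $10\xi^{3/2}\ell=80\eta^2\le\eta/4$. Every component must therefore carry less than $1-3\eta/4$ at the start of the window.

Colour the components red or blue so that each colour initially carries at most $1-3\eta/4$. If one component carries at least $1/3$, make it the only red one. Otherwise add components to red until red carries at least $1/3$ or none remain. The red and blue momenta $m,m'$ then satisfy $\max(m,m')\le1-\eta/2$ throughout the window.

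These coloured histories are among those generated by a Hamiltonian acting on configurations whose heavy phonons are coloured. In this Hamiltonian, heavy lines meeting at a vertex have equal colours, and configurations are restricted to $\max(m,m')\le1-\eta/2$.

Without its light vertices, this Hamiltonian conserves $m$, $m'$ and the light phonons. It is then a compression of $H_m\otimes1+1\otimes H_{m'}$, plus a diagonal term of size at most $C\xi$. By Eq. (6) it is at most $E-c\eta/2+C\xi$.

At a light vertex the colourings before and after correspond one to one or two to one. Applying Cauchy–Schwarz to the sum over colourings shows that the light vertices add at most $\sqrt2\,\|W^{<\xi}\|$.

Finally, a configuration has at most $2^{1/\xi}$ colourings. The histories under consideration therefore contribute at most

$$
2^{1/\xi}\exp\big[\ell(-c\eta/2+C\sqrt\xi)\big]\le\exp(-c\eta^{-9}/4).\qquad\square
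$$

### B. A path through the history

Fix a large time $\tau$ and set $\eta=(\log\tau)^{-3}$. Take any $\sigma\ge0$ with $E-E^\sigma\le\tau^{-1/4}$. The *size* of a set of histories means the norm of its contribution to $e^{\tau(H^\sigma-E^\sigma)}$. We use the windows $I_j=[j\ell,(j+1)\ell]$ for $0\le j<J=\lfloor\tau/\ell\rfloor$.

We want a path of lines with substantial momentum, chosen in a way that is unaffected by small momentum shifts. To this end, *mark* each line independently with probability

$$
\chi(k)=\begin{cases}0,&k<\zeta/2,\\ \big[1+e^{(2\zeta-k)/\zeta^2}\big]^{-1},&k\ge\zeta/2.\end{cases}\tag{19}
$$

The marking is *proper* if, among the lines meeting the windows, all with $k\ge3\zeta$ are marked and none with $k\le\zeta$ is marked. At most $2/\zeta+6J\ell$ lines with $k\ge\zeta/2$ meet $J$ consecutive regular windows. In that case the marking is improper with probability at most $(2/\zeta+6J\ell)e^{-1/\zeta}$. For $k>\zeta/2$ we have

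$$
|\partial_k\log(k\chi)|\le C\zeta^{-2},\qquad|\partial_k^2\log(k\chi)|\le C\zeta^{-4}.\tag{20}
$$

The *core* of $I_j$ is the component of marked lines in $I_j$ that carries momentum greater than $2/3$ at the midpoint. A *backbone* is a path from time 0 to time $J\ell$ made of one simple path across each core. If the windows are regular and the marking is proper, each core contains the main component. Consecutive cores then share a line, and backbones exist. We choose one uniformly at random.

From now on a history includes its marks and backbone, and its weight $w$ includes their probabilities. A small momentum shift leaves the cores unchanged, so it also leaves the probability of the backbone unchanged.

Send $y$ along the backbone from time 0 to time $j\ell$. The line crossing time $j\ell$ keeps its old momentum afterwards, and also in its prefactor and marking probability. Let $R_j(y)$ be the factor by which the weight changes, and put $D_j=\partial_y\log R_j(0)$. Define

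$$
\kappa=\eta+\sup_{0<y\le\zeta^5}\ \max_\pm\left|\frac{E(1\pm y)-E}{\pm y}-v_\pm\right| .\tag{21}
$$

This decreases to zero as $\tau$ grows. It is $O(\eta)$ if $E(1+y)=E+vy+O(y^2)$.

Call a history *typical* if all windows $I_j$ are regular, the marking is proper, and for all $j\le J$

$$
(v_--C\kappa)j\ell-\zeta^{-6}\le D_j\le(v_++C\kappa)j\ell+\zeta^{-6}.\tag{22}
$$

**Lemma 2.** *For a suitable $C$ and large $\tau$, the atypical histories have size at most $e^{-\log^2\tau}$.*

*Proof.* The regulator only decreases weights, and $e^{\ell(E-E^\sigma)}\le2$. Irregular windows and improper markings thus have total size at most $2J\exp(-\eta^{-5})+(2/\zeta+6\tau)e^{-1/\zeta}$.

In the remaining histories, the backbone has at most $Cj\ell$ lines before time $j\ell$. Their total duration is at most $j\ell/\zeta$, since at most $1/\zeta$ marked lines coexist. By Eq. (20),

$$
|\log R_j(y)-yD_j|\le Cy^2\zeta^{-4}j\ell\qquad(|y|\le\zeta^5).\tag{23}
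$$

Now weight these histories by $R_j(y)$. The shift maps them injectively into histories that have momentum $1+y$ until time $j\ell$ and momentum 1 thereafter. The probabilities of marks and backbones sum to at most one. The weighted kernel is therefore bounded by that of

$$
e^{-\tau E^\sigma}\,U_y\,e^{j\ell H^\sigma_{1+y}}\,U_{-y}\,e^{(\tau-j\ell)H^\sigma},
$$

with $\xi=\zeta/2$ in the definition of $U$. This operator has norm at most $C\zeta^{-2}e^{j\ell[E(1+y)-E^\sigma]}$.

By Markov's inequality, outside a set of size $CJ\zeta^{-2}e^{-1/\eta}$ we have

$$
\log R_j(y)\le j\ell\,[E(1+y)-E^\sigma]+1/\eta
$$

for all $j$ and for both $y=\pm\zeta^5$. Together with Eq. (23), the two signs give the two sides of Eq. (22). Since $1/\eta=\log^3\tau$, the discarded sets have the stated total size. $\square$

### C. Adding and removing soft phonons

Consider a point on a marked line at a time $s\le\tau/2$, with $s\in I_j$. It is *accessible* if marked lines inside $I_j\cup I_{j+1}$ join it to the point of the backbone at time $j\ell$. Its *route* follows the backbone until time $j\ell$, and then a simple connecting path of this kind. We choose the connecting path by a fixed rule that ignores momenta and unmarked lines.

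Let $h$ be a history whose initial lines include $y_1,\dots,y_n$, with

$$
n\le\ell,\qquad Y=\sum_ry_r\le\zeta^7 .
$$

These lines are unmarked, by Eq. (19). Suppose that each $y_r$ ends at an accessible point at time $s_r$, where it merges with a marked line of momentum $k_r$ to form a marked line.

Erase the lines $y_r$, and send each $y_r$ along the route to its endpoint instead. The momenta on the two sides of each endpoint become equal, so the vertex there can be forgotten. The result is a history $h'$ with the same final configuration, in which the first line of the backbone carries an extra momentum $Y$.

Conversely, $h'$ and the $n$ endpoints determine $h$. Starting from a typical $h'$, the inverse operation is allowed for any $n$ accessible points at distinct times. The Jacobian is one, and $k_r$ differs by at most $Y$ from the momentum of the corresponding line of $h'$.

**Lemma 3.** *If either $h$ or $h'$ is typical, then*

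$$
w(h)=w(h')\,e^{-L}\prod_ry_rk_r\chi(k_r)e^{-\sigma s_r},\tag{24}
$$

*where*

$$
(v_--C\kappa)\sum_ry_rs_r-1\le L\le(v_++C\kappa)\sum_ry_rs_r+1 .\tag{25}
$$

*Proof.* The product in Eq. (24) contains the factors of the erased vertices, the extra marking probabilities, and the regulator on the erased lines. The dispersion of those lines contributes $-\sum_r\epsilon(y_r)s_r=O(Y)\sum_ry_rs_r$ to $L$. The backbone probabilities are equal.

The rest of $L$ is the change in the logarithm of the remaining factors under the shift. Expand it about whichever history is typical.

At first order, a route ending in $I_j$ contributes $y_r[D_j+O(\ell\zeta^{-2})]$. The error accounts for the connecting path and for the at most $n$ vertex factors already extracted.

On each segment the square of the total shift is at most $Y$ times the sum of the $y_r$ routed through it. By Eq. (20), the second order remainder is at most $CY\zeta^{-4}\sum_ry_r(s_r+\ell)$.

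Now use Eq. (22), $|s_r-j\ell|\le\ell=\zeta^{-5/4}$ and $Y\le\zeta^7$. The errors proportional to $\sum_r y_rs_r$ have coefficient $O(\kappa)$, and the others total $O(\zeta)$. $\square$

## IV. The threshold exponent

### A. Lower bound on the propagator

Let $\sigma$ be small, and put $\tau=\sigma^{-2}$ and $K=E^\sigma-H^\sigma\ge0$. Choose a unit vector $\psi_0$ with $\langle\psi_0,K\psi_0\rangle\le e^{-\tau}$. Since the kernel of $W$ is positive, we may take $\psi_0\ge0$. Set $\psi_s=e^{-sK}\psi_0$ and $\psi=\psi_\tau$. The spectral theorem gives $\|\psi_s-\psi_0\|^2\le se^{-\tau}$. We will bound $\psi_{\tau+1}(o)$ from below.

#### 1. Counting phonons

Classify histories by the first vertex on an initial line $y$. This gives the pull-through formula

$$
b_y\psi=y\int_0^{\tau/2}ds\,P_y(s)(A_y+B_y)\psi_{\tau-s}+P_y(\tau/2)\,b_y\psi_{\tau/2},\tag{26}
$$

where

$$
B_y=\frac12\int_0^ydu\,b_ub_{y-u},\qquad P_y(s)=e^{s[H^\sigma_{1-y}+\epsilon(y)-\sigma-E^\sigma]}.
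$$

The three terms describe merging, splitting and survival. By Eq. (17), $\|P_y(s)\|\le e^{-s(\sigma+v_-y/2)}$ for $y\le y_*$.

Let $Y_\xi\le1$ be the total momentum of the phonons below $\xi$. Cauchy–Schwarz in $u$ gives

$$
\int_0^\xi\frac{dy}y\|B_yf\|^2\le\tfrac14\langle f,Y_\xi^2f\rangle .\tag{27}
$$

Replacing $\psi_{\tau-s}$ by $\psi$ in the splitting term of Eq. (26), we find

$$
\|b_y\psi\|\le\frac{Cy}{\sigma+y}\big(1+\|B_y\psi\|\big)+r(y),\qquad\int_0^{y_*}r(y)^2\frac{dy}y\le\sigma .\tag{28}
$$

To see the bound on $r$, note that the replacement costs at most $\tau^{3/2}e^{-\tau/2}$ in $L^2(dy/y)$, by Eq. (27). The survival term has squared norm at most $C\sigma^{-1}e^{-1/\sigma}$ in that space, because $\sigma N\le K+C$.

Let $N_\xi$ count the phonons of momentum at least $\xi$, so that $N_{y_*}\le1/y_*$. Integrating Eq. (28) gives, for $\xi\le y_*$,

$$
\langle N\rangle_\psi\le C\log\sigma^{-1},\qquad\langle N_\xi\rangle_\psi\le C\log\xi^{-1},\qquad\langle Y_\xi\rangle_\psi\le C\xi .\tag{29}
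$$

Using $\psi$ as a trial state for $H^{2\sigma}$ gives $E^\sigma-E^{2\sigma}\le C\sigma\log\sigma^{-1}$. Summing over $\sigma/2,\sigma/4,\dots$ yields

$$
E-E^\sigma\le C\sigma\log\sigma^{-1}.\tag{30}
$$

This is less than $\tau^{-1/4}$, so Section III applies.

#### 2. Removing the soft phonons

Put $\xi_0=\zeta^8$, and call an initial line *soft* if its momentum is below $\xi_0$. Let $\tilde\psi$ be the contribution to $\psi$ from histories with the following properties.

(a) The history is typical.

(b) There are at most $\ell$ soft lines, of total momentum at most $\zeta^7$, and at most $n_0=C_1\log\zeta^{-1}$ other initial lines.

(c) Every soft line merges at some time $s\le\tau/2$. The window $[s,s+\ell]$ is regular, and its main component contains the product of the merger.

We claim that $\|\tilde\psi\|\ge1/2$. Lemma 2 controls violations of (a). By Eq. (29), violations of (b) have norm at most $1/4$ if $C_1$ is large.

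For (c), let $F(x,i)$ be the part of $\psi_{\tau-s}(x)$ in which the first window is irregular or line $i$ lies outside its main component. Then $F\le\psi_{\tau-s}$. Moreover $\sum_ix_iF(x,i)$ is at most $\eta\psi_{\tau-s}(x)$ plus the irregular contribution. Lemma 1 gives $\int d\nu_1\sum_ix_iF^2\le2\eta$.

By Eqs. (12) and (26), the part $\psi'_y$ of $b_y\psi$ in which the line $y$ violates (c) therefore obeys

$$
\|\psi_y'\|\le\frac{Cy}{\sigma+y}\big(\sqrt\eta+\|B_y\psi\|\big)+r(y).
$$

Let $\psi'$ be the part of $\psi$ violating (c). A union bound over soft lines, followed by Eqs. (27) and (29), gives

$$
\|\psi'\|^2\le\langle\psi,\psi'\rangle\le\int_0^{\xi_0}\frac{dy}y\|b_y\psi\|\,\|\psi'_y\|\le C\sqrt{\log\tau}\,\sqrt{\eta\log\tau+\xi_0+\sigma}.
$$

The right side tends to zero, which proves the claim.

In a retained history, the main component of $[s,s+\ell]$ is marked. It shares a line with the core at time $s$, since both carry at least $1-\eta$. The point of each merger in (c) is thus accessible. The partner of the soft line has momentum at least $3\zeta$, so it is marked too. Lemma 3 therefore applies.

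Fix $h'$ and sum Eq. (24) over the endpoints. At each time $s_r$, the sum over lines contributes at most $1+C\zeta^6$, because the momenta of $h'$ add up to one. The integral over $s_r$ is at most $[\sigma+(v_--C\kappa)y_r]^{-1}$.

Now sum over $h'$. Let $\Pi$ project onto configurations with at most $n_0$ phonons, none below $\xi_0$. With $\xi=\xi_0$ in the definition of $U$, we obtain

$$
\tilde\psi(x\cup\{y_1,\dots,y_n\})\le e\prod_r\frac{(1+C\kappa)y_r}{\sigma+v_-y_r}\;(U_Y\Pi\psi)(x).\tag{31}
$$

The measure on these configurations is $\frac1{n!}\prod_r(dy_r/y_r)\,d\nu_{1-Y}(x)$, and

$$
\int_0^{\xi_0}\frac{y\,dy}{(\sigma+v_-y)^2}\le v_-^{-2}\log\sigma^{-1}.
$$

Squaring Eq. (31), integrating, and summing the exponential series in $n$ gives

$$
\tfrac14\le\|\tilde\psi\|^2\le C\xi_0^{-2}\,\sigma^{-(1+C\kappa)/v_-^2}\,\|\Pi\psi\|^2 .\tag{32}
$$

#### 3. Merging the remaining phonons

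We next compare $\|\Pi\psi\|$ with $\psi_{\tau+1}(o)$. Discard the old marks and backbone. Apply Lemma 1 and the marking (19) afresh, with $\eta'=\xi_0/2$ and the corresponding $\zeta',\ell'$. Let $\psi''$ be the part of $\psi$ whose first window is regular and properly marked in this sense. Then $\|\psi-\psi''\|\le e^{-\log^2\tau}$.

Take a configuration $x$ retained by $\Pi$. Each of its $N$ phonons has momentum greater than $\eta'$, so all of them lie in the main component. For each $i<N$, send a momentum $u_i$, with $|u_i|\le\zeta'^4/n_0$, along a marked path in the window from initial line $i$ to initial line $N$. Choose these paths by a rule that ignores momenta.

By Eq. (20), the logarithm of the weight changes by at most $C\zeta'^2\ell'=C\zeta'^{3/4}$. Hence $\psi(x')\ge\frac12\psi''(x)$ for all $x'$ in an $(N-1)$-dimensional cube of side $2\zeta'^4/n_0$ about $x$.

One can reach $x'$ from $o$ in unit time by splitting off $x'_1,\dots,x'_{N-1}$ in order. By Eq. (15), these histories have density at least $c\,(\xi_0/4)^{N-1}/(N-1)!$. Integration over the cube gives $\psi_{\tau+1}(o)\ge\zeta^{Cn_0}\psi''(x)$.

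The configurations retained by $\Pi$ have total measure at most $e\,\xi_0^{-n_0}$. Since $n_0\log\zeta^{-1}=O((\log\log\tau)^2)$,

$$
\|\Pi\psi\|\le e^{C(\log\log\tau)^2}\psi_{\tau+1}(o)+e^{-\log^2\tau}.\tag{33}
$$

Given a large $t$, choose $\sigma=1/(t\log t)$, so that $t\le2(\tau+1)$. Positivity, Eq. (30) and Cauchy–Schwarz give

$$
G(t)\ge e^{-t(E-E^\sigma)}\langle o,e^{-tK}o\rangle\ge c\,\|e^{-(\tau+1)K}o\|^2\ge c\,\psi_{\tau+1}(o)^2 .
$$

Combining this with Eqs. (32) and (33), and writing $\kappa_t$ for the value of $\kappa$ at $\tau=t$, we arrive at

$$
-\log G(t)\le v_-^{-2}\log t+C\big[\kappa_t\log t+(\log\log t)^2\big].\tag{34}
$$

### B. Upper bound on the propagator

Now take $\sigma=0$, $\tau=t$ and $\psi=e^{t(H-E)}o$. Then $\psi(o)=G(t)$ and $\|\psi\|^2=G(2t)$. By Eq. (34) and Lemma 2, typical histories from $o$ to $o$ supply at least half of $G(t)$ when $t$ is large.

Into each such history insert $n=\lfloor v_+^{-2}\log t\rfloor$ initial lines with momenta

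$$
t^{-1}\log t\le y_r\le\zeta^8 .
$$

Let them end at arbitrary times $s_r\le t/2$ on the main components of the windows $I_j$. These points are accessible, and $Y\le\zeta^7$, so Lemma 3 applies.

For each $r$, the sum of $k_r\chi(k_r)$ over the available lines contributes at least $1-C\eta$. The time integral contributes

$$
\int_0^{t/2}ds\,y_r\,e^{-(v_++C\kappa_t)y_rs}\ge\frac{1-C\kappa_t}{v_+}.
$$

Different choices produce different histories. Consequently

$$
\psi(\{1-Y,y_1,\dots,y_n\})\ge c\left(\frac{1-C\kappa_t}{v_+}\right)^nG(t).
$$

The allowed range of each $y_r$ has $\int dy/y=\Lambda$, where $\Lambda=\log t-O(\log\log t)$. Squaring and integrating gives

$$
G(2t)\ge\frac c{n!}\left[\frac{(1-C\kappa_t)\Lambda}{v_+^2}\right]^nG(t)^2 .
$$

Put $\Gamma=-\log G\ge0$. Stirling's formula turns this inequality into

$$
\Gamma(t)\ge\tfrac12\Gamma(2t)+\tfrac12\big[v_+^{-2}\log t-C(\kappa_t\log t+\log\log t)\big].
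$$

Iterate at $t,2t,4t,\dots$. The weights $2^{-j-1}$ sum to one and $\kappa_t$ is nonincreasing, so

$$
-\log G(t)\ge v_+^{-2}\log t-C(\kappa_t\log t+\log\log t).\tag{35}
$$

### C. Return to frequency

Equation (10) implies

$$
G(t)-e^{-t\delta}\le\mathcal N(\delta)\le e\,G(1/\delta).
$$

Take $t=\delta^{-1}\log^2\delta$ on the left. Since $\kappa_t\to0$, Eqs. (34) and (35) give Eq. (7). If $E(1+y)=E+vy+O(y^2)$, then $\kappa_t\log t\to0$ and they give Eq. (5). This proves Theorem 2. $\square$

## V. Conclusions

The phonon and soliton singularities of chiral quantum hydrodynamics obey the single law (4). It holds throughout the crossover from free fermions to classical waves, and it survives the loss of integrability. Each exponent is fixed by the cubic coupling and the exact threshold velocity, and no impurity needs to be introduced.

The result has three limitations. It determines the exponent of the integrated weight, and gives neither an amplitude nor pointwise asymptotics of $S(q,\omega)$. At a kink of the threshold, should one occur, it gives only the bounds (7). Finally, it concerns the chiral Hamiltonian, so the coupling to left movers, treated to leading order in Ref. [1], is not included.

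## Appendix: Stability of the thresholds

We verify Eq. (6) for the upper threshold in two cases: $\beta\le0$ with any $\alpha$, and $\alpha,\beta\ge0$. By the symmetry $\epsilon\to-\epsilon$, this covers both thresholds when $\alpha\beta\ge0$. It also covers one of them when $\alpha\beta<0$.

It suffices to show that $E(m)/m^p$ is positive and nondecreasing for some $p>1$. Indeed, for $m+m'\le q$ we then have

$$
E(m)+E(m')\le E(q)\,[\max(m,m')/q]^{p-1},
$$

which implies Eq. (6).

For a unit vector $f\ge0$ in $L^2(\nu_1)$, write $w=\langle W\rangle$ and $s_j=\langle\sum_ix_i^j\rangle$. By Eq. (16), $E(m)=m^2e(m)$ with

$$
e(m)=\sup_f\,(w-\alpha s_2-\beta ms_3).\tag{A1}
$$

### 1. Trial states

Take $f\propto\prod_i(\theta x_i^r)^{1/2}$, and let $r\to0$. The probability of $N$ phonons is proportional to $[\theta\,\Gamma(r)]^N/[N!\,\Gamma(Nr)]$, where $\Gamma$ is now Euler's function. This is a Poisson law tilted by a bounded continuous function of $Nr$, so $Nr\to\theta$ in probability.

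Given $N$, the momenta have a symmetric Dirichlet distribution with parameter $r$. Its moments give $s_2\to1/(1+\theta)$ and $s_3\to2/[(1+\theta)(2+\theta)]$. Doubling the splitting term of Eq. (9) gives $w\to\sqrt\theta/(1+\theta)$. With $\theta=a^{-2}$, the limiting values are

$$
\bar w=\frac a{1+a^2},\qquad\bar s_2=(1+a^2)\bar w^2,\qquad\bar s_3=\frac{2(1+a^2)^3}{1+2a^2}\,\bar w^4 .\tag{A2}
$$

Taking $a$ small shows that $e(m)>0$ for all $\alpha$ and $\beta$.

### 2. Bounds on the interaction

Let $n(y)=\|b_yf\|^2$ and $\Phi(y)=\langle\sum_{x_i>y}x_i\rangle$. Then $\Phi(0)=1$, and $\Phi'=-n$ on $(0,1)$. Equations (12) and (13) give $w\le\int_0^1\sqrt{(1-y)\,n\,\Phi}\,dy$. Since $\int(1-y)n\,dy=1-s_2$ and $\int\Phi\,dy=s_2$,

$$
w^2\le s_2(1-s_2)\le\tfrac14 .\tag{A3}
$$

A different use of Cauchy–Schwarz gives

$$
w^2\le\int_0^1\frac{n\,dy}{1-\Phi/2}\;\int_0^1\Phi\,(1-\Phi/2)\,dy .
$$

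The first factor is at most $2\log2$. Let $y(u)$ be the length of the interval on which $\Phi>u$, so that $\int_0^1y(u)^2du=s_3$. The second factor equals $\int_0^1(1-u)y(u)\,du$, which is at most $\sqrt{s_3/3}$. Therefore

$$
w^4\le\tfrac43(\log2)^2s_3\le0.641\,s_3 .\tag{A4}
$$

### 3. Phonon threshold

If $\beta\le0$, Eq. (A1) shows that $e$ is nondecreasing. We may take $p=2$.

Suppose also that $\alpha\le0$. The function $d(m)=e(m)+\alpha+\beta m$ is convex on $(0,\infty)$. The trial state $o$ gives $d\ge0$, and Eq. (A3) gives $d\le1/2$. Hence $-1/(2m)\le d'\le0$, and

$$
|E'-\epsilon'|=|2md+m^2d'|\le m .
$$

This is Eq. (8).

Unless $\alpha=\beta=0$, the trial states with $a=1$ give $e>1/2$. Then $E'\ge2me>m$, so $\mu_{\rm ph}<1$.

### 4. Soliton threshold

Let $\alpha,\beta\ge0$. Given $f$ with $w>0$, choose $a\le1$ so that $\bar w=\frac23w$. By Eq. (A3), $\bar w\le1/3$, and so $a^2\le0.146$. Equations (A2)–(A4) then give

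$$
\bar s_2\le\tfrac23s_2,\qquad\bar s_3\le2.33\times\tfrac{16}{81}\times0.641\,s_3\le\tfrac3{10}s_3 .
$$

Inserting these trial values in Eq. (A1) yields

$$
e(m)\ge\tfrac23(w-\alpha s_2-\beta ms_3)+\tfrac{11}{30}\beta ms_3 .
$$

Along a maximizing sequence for $e(m)$, it follows that $\limsup\beta ms_3\le\frac{10}{11}e(m)$. Using the same sequence at $m'>m$ gives

$$
e(m')\ge e(m)\left[1-\frac{10}{11}\,\frac{m'-m}m\right].
$$

Since $e$ is locally Lipschitz, $m^{10/11}e(m)$ is nondecreasing. We may take $p=12/11$. With Theorem 2 and Section II C, this completes the proof of Theorem 1.

Finally, unless $\alpha=\beta=0$, Eq. (A3) and $s_3\ge s_2^2$ give $e<1/2$. As $e$ is nonincreasing, $E'\le2me<m$, so $\mu_{\rm sol}>1$.
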